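# Rows meet columns: a short proof of the packed set intersection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopelowitz, Pettie and Porat showed that sets of size at most $d$ can be maintained on a $w$-bit word RAM with $O(1)$ expected update time, so that any two can be intersected in expected time $O(d\log^2 w/w)$ plus the output size. We give a short proof that uses no sorting, merging or cuckoo hashing. We hash into buckets of capacity $\Theta(\log w)$ and write the fingerprints of each bucket along the rows of one square matrix and down the columns of another. Every row meets every column, so a query reduces to comparing two bit strings position by position. The analysis is two union bounds, and the only imported tool is an ordinary hash table.

## 1. The theorem

We use the randomized word RAM with $w$-bit words. Boolean operations, shifts, addition, subtraction, multiplication, comparison and drawing a uniform random integer take unit time. Elements fit in a word. As usual, a fixed number of constants depending only on $w$ are available. Logarithms are binary, and $[k]=\{0,\dots,k-1\}$. Answers are always correct, and expected times hold for every fixed sequence of operations.

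The following is the main theorem of Kopelowitz, Pettie and Porat [1, Theorem 1].

**Theorem.** *A family of sets, each of size at most $d$, can be preprocessed in linear expected time and linear space so that the following hold.*

**(a)** *Inserting or deleting an element, subject to the size bound, takes $O(1)$ expected time.*

**(b)** *Given sets $S,T$ in the family, one can find an element of $S\cap T$, or report that there is none, in expected time $O(1+d\log^2 w/w)$. Listing $S\cap T$ takes $O(|S\cap T|)$ additional expected time.*

**(c)** *If $w=O(\log n)$, the first bound in (b) improves to $O(1+d\log\log n/\log n)$.*

In (c), $n$ is the input size and $w\ge\log n$. As in [1], this case uses a precomputed table of size $o(n)$.

### Previous proofs

**Packed merging.** The proof in [1], like the earlier static structure of Bille, Pagh and Pagh [2], merges packed lists of fingerprints. Its buckets have variable length, about $w/\log w$, and are kept sorted inside words. A query merges them using Albers and Hagerup's word-parallel implementation of Batcher's network [3]. It then extracts duplicates with Fredman and Willard's most-significant-bit algorithm [4].

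**Cuckoo hashing.** Eppstein, Goodrich, Mitzenmacher and Torres [5] obtained the best bound I know of, $O(1+d\log w/w)$ plus the output size. Following Amossen and Pagh [6], they store each element in two of three possible cells. This requires an eviction procedure and an analysis of random 3-uniform hypergraphs.

**Richer instructions.** Pant and Williams [7] obtain query time $O(1+d\log w/w)$ with very little randomness. Their structure is static, has superlinear preprocessing time, and works in a model where any $\mathsf{AC}^0$ function of words takes unit time.

### What is new

The contribution is a simpler proof of the whole theorem. It rests on two observations.

1. Buckets of capacity $r=\Theta(\log w)$ are large enough. An element overflows with probability at most $1/w$, so overflowing elements can be handled one at a time.
2. For buckets this small, comparing all pairs of fingerprints is already fast enough. Writing out all the comparisons in advance takes $O(dr^2)$ bits per set, and these bits can be updated in constant time.

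Thus the sorted order and the merging network of [1] are unnecessary, and nothing like the evictions of [5] replaces them. Every word operation we need is written out below.

The argument also handles small $d$ without loss. A word merge in [1] costs $\Theta(\log w)$, and the bound of [1] is quoted in [8] with an additive $\log w$ term. That term does not arise here.

The individual ingredients are familiar. Buckets, fingerprints and verification appear in [1, 2, 9], and separate treatment of overflow in [5, 9]. Comparing all pairs within a hashed bin is used in private set intersection [10]. Position-by-position comparison of sets is the theme of [6]. Replicating keys within a word and testing all fields at once goes back to [11, 4]. I have not seen them combined into this proof.

### The one imported fact

A *dictionary* with keys and values of $O(1)$ words can be maintained in linear space with $O(1)$ expected time per lookup, insertion and deletion. Chaining with a universal hash function [12, 13] and incremental resizing achieves this. The proof in [1] also relies on such lookup tables.

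Dictionaries use their own randomness, so we count each dictionary operation as one step. We store every array belonging to a set as a dictionary of its nonempty entries. Such arrays need no initialization, and empty entries and zero words take no space.

## 2. The proof

We may assume that $w$ exceeds a suitable constant. Otherwise the claimed query time is $O(d)$, and we simply look up each element of $S$ in a dictionary for $T$.

Let $r$ be the least power of two with $r\ge\log w$, and let $b=\lceil 6d/r\rceil$.

### Step 1: Small buckets

Give each element $x$ a random *bucket number* $h(x)\in[b]$ and a random $r$-bit *fingerprint* $f(x)$ whose top bit is 1. These values are uniform, independent and shared by all sets. No random oracle is needed. We draw them when $x$ enters the family, store them in a dictionary with the number of sets containing $x$, and discard them when that number reaches zero.

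Each set $S$ has $b$ buckets of $r$ slots, and a doubly linked list called its *stash*. Let $S[g,i]$ be the element in slot $i$ of bucket $g$. Let $f_S[g,i]$ be its fingerprint, or 0 if the slot is empty. We also record the load of each bucket and, in a dictionary, the location of each element of $S$.

**Updates.** To insert $x$, put it in the next free slot of bucket $h(x)$, or in the stash if that bucket is full. To delete $x$, remove it. If this leaves a hole in a bucket, move the last element of that bucket into the hole. An update takes $O(1)$ steps and changes at most two slots. Elements never move between the stash and the buckets.

**Queries.** A *match* between $S$ and $T$ is a triple $(g,i,j)$ with $f_S[g,i]=f_T[g,j]\ne0$. To list $S\cap T$:

1. For each $x$ in the union of the two stashes, report $x$ if it belongs to both sets.
2. For each match $(g,i,j)$, report $S[g,i]$ if it equals $T[g,j]$.

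A common element that lies in either stash is reported only by the first rule. Any other common element has one slot in each set, in the same bucket, and is reported exactly once by the second rule. To find a single common element, stop at the first report.

### Step 2: Two union bounds

An element $x\in S$ is in the stash only if, when it was last inserted, $r$ of the at most $d$ other elements of $S$ had bucket number $h(x)$. This has probability at most

$$\binom dr b^{-r}\le\Big(\frac{ed}{rb}\Big)^r\le 2^{-r}\le\frac1w .$$

So the two stashes have expected total size at most $2d/w$.

A match that reports nothing corresponds to a pair of distinct elements $x\in S$, $y\in T$ with the same bucket number and fingerprint. The expected number of such pairs is at most

$$\frac{d^2}{b\,2^{r-1}}\le\frac{dr}{3w}.$$

Hence stashes and false matches together cost $O(d\log w/w)$ expected time. To prove (a) and (b), it remains to generate the matches one by one, in $O(1)$ steps each plus $O(1+dr^2/w)$ steps overall, from a representation that can be updated in $O(1)$ steps per changed slot.

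### Step 3: Rows meet columns

For each set $S$, keep two arrays of $r$-bit fields, indexed by $(g,i,j)\in[b]\times[r]\times[r]$:

$$R_S[g,i,j]=f_S[g,i],\qquad C_S[g,i,j]=f_S[g,j].$$

**The matches are exactly the positions at which $R_S$ and $C_T$ hold the same nonzero value.** For example, if a bucket holds fingerprints $(9,12,14,0)$ in $S$ and $(11,9,0,0)$ in $T$, we compare

$$
\begin{pmatrix}9&\boxed{9}&9&9\\12&12&12&12\\14&14&14&14\\0&0&0&0\end{pmatrix}
\quad\text{with}\quad
\begin{pmatrix}11&\boxed{9}&0&0\\11&9&0&0\\11&9&0&0\\11&9&0&0\end{pmatrix}.
$$

**Packing.** Give position $(g,i,j)$ the field number $gr^2+ir+j$. Pack $k$ fields into each word, starting at the low end, where $k$ is the largest power of two with $kr\le w$. For large $w$ we have $r^3\le w$. Then $r^2$ divides $k$, so each $r\times r$ matrix lies within one word. Since $br\le r+6d$ and $k>w/(2r)$, each array has length

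$$\lceil br^2/k\rceil=O(1+dr^2/w)\ \text{ words}.$$

At most $|S|$ of these words are nonzero, so the space used is linear.

**Updating.** Suppose $f_S[g,i]$ changes from $a$ to $a'$, and let $\delta=a\oplus a'$. One row of $R_S$ and one column of $C_S$ must change:

- XOR $\delta\cdot\sum_{j\in[r]}2^{jr}$ into $R_S$, starting at field $gr^2+ir$.
- XOR $\delta\cdot\sum_{j\in[r]}2^{jr^2}$ into $C_S$, starting at field $gr^2+i$.

Each change is one multiplication by a constant, one shift and one XOR. This proves (a). Preprocessing consists of inserting the elements one at a time.

**Comparing.** For $t=0,1,\dots$, let $A$ and $B$ be word $t$ of $R_S$ and of $C_T$. Let $H$ be the word in which exactly the top bit of each field is set, and compute

$$z=A\wedge B\wedge H\wedge\big(H-((A\oplus B)\wedge\neg H)\big).$$

Within each field, the subtraction takes a number smaller than $2^{r-1}$ from $2^{r-1}$. So no borrow leaves the field, and its top bit survives exactly when $A$ and $B$ agree on the lower $r-1$ bits. The term $A\wedge B\wedge H$ requires both slots to be occupied. Hence the 1-bits of $z$ mark exactly the matches in this word.

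To read them off, repeat the following while $z\neq0$.

1. Set $z'=z\wedge(z-1)$, which clears the lowest 1-bit of $z$. Shifting $z\oplus z'$ right by $r-1$ bits gives $2^{pr}$, where $p\in[k]$ is the field containing that bit.
2. Multiply $2^{pr}$ by the constant whose field $k-1-q$ holds $q$ for every $q\in[k]$. These values fit because $k\le2^r$. The multiplication shifts the constant up by $p$ fields, so field $k-1$ of the product holds $p$.
3. Recover the match $(g,i,j)$ from $tk+p=gr^2+ir+j$ by shifts and masks, and set $z=z'$.

The scan takes $O(1)$ steps per word and $O(1)$ steps per match generated. Together with Step 2, this proves (b).

### Step 4: The case $w=O(\log n)$

Keep Steps 1 and 2, and replace the matrices by a table. Store the fingerprints $f_S[g,i]$ consecutively, using $r^2$ bits per bucket. Changing a slot now changes one field.

Cut this string into chunks of $\ell$ bits, padding the last with zeros, where $\ell$ is the largest power of two not exceeding $\frac13\log n$. Since $r=O(\log\log n)$ and $w$ is large, $r^2$ divides $\ell$. So each chunk consists of whole buckets.

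For every possible pair of chunks, precompute the list of their matches. There are $2^{2\ell}\le n^{2/3}$ pairs, and each needs $(\ell/r^2)\cdot r^2=\ell$ comparisons. The table therefore takes $o(n)$ time and space.

A query generates all matches by looking up corresponding chunks of $S$ and $T$. The number of lookups is

$$\lceil br^2/\ell\rceil=O(1+d\log\log n/\log n).$$

The cost $O(dr/w)$ from Step 2 is within this bound because $w\ge\log n$. This proves (c). ∎

## 3. Triangle listing

The main application in [1] follows by the same reduction as there, which uses the vertex ordering of Chiba and Nishizeki [14].

**Corollary.** *The $\tau$ triangles of a graph with $n$ vertices, $m$ edges and arboricity $\alpha$ can be listed in expected time $O(m+m\alpha\log^2w/w+\tau)$. If $w=O(\log n)$, the expected time is $O(m+m\alpha\log\log n/\log n+\tau)$.*

*Proof.* As usual, the graph is taken to have no isolated vertices. Every subgraph has a vertex of degree less than $2\alpha$. Repeatedly removing a vertex of minimum degree therefore gives, in linear time, an order in which each vertex has fewer than $2\alpha$ later neighbours.

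Apply the theorem to the sets of later neighbours, and for each edge intersect the sets of its two endpoints. Each triangle is reported exactly once, by the edge joining its two earliest vertices. ∎

## 4. Scope

The proof gives every bound in Theorem 1 of [1]. It matches the stronger bound of [5] when $w=O(\log n)$, but is a factor $\log w$ slower in general. It stores $O(1)$ random words per distinct element, whereas [1] uses pairwise independent hash functions. The cost of drawing and storing these words is included in the bounds above. The separate time-space tradeoffs of [1] for sets of unbounded size are not treated here.
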